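\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\jcs}{cs}
\DeclareMathOperator{\jsc}{sc}
\DeclareMathOperator{\jds}{ds}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}

\title{$T$-optimal designs for discrimination between polynomial models beyond the critical ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $T$-optimal designs for discriminating between polynomial regression models of degree $n-2$ and $n$. They depend on the ratio $b$ of the two highest coefficients of the larger model. Dette, Melas and Shpilev [\emph{Ann. Statist.} \textbf{40} (2012) 188--205] found them in trigonometric form for $|b|\le n\tan^2(\pi/2n)$ and computed them numerically otherwise. We give a closed form for all remaining values of $b$ and every $n$. The canonical moments of the optimal design are obtained from one Jacobi elliptic function at equidistant arguments, and the weights are an explicit rational function of the support points. We also show that the moments of this design generate an extension of $\CC(b)$ of degree $(n^2/4)\prod(1-p^{-2})$, the product being taken over the odd primes dividing $n$, and that the Galois group is the full symmetric group. Hence an elementary formula beyond the critical ratio exists if and only if $n\le4$. The method also solves the problem for all even or odd alternatives if the degrees differ by three or four.
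\end{abstract}

\section{Introduction}

When several regression models compete, the choice of the experimental conditions determines how well the data can separate them. The $T$-optimality criterion of Atkinson and Fedorov (1975) fixes one model and maximizes its lack of fit under the other. Dette and Titoff (2009) related this criterion to best uniform approximation. Explicit optimal designs are nevertheless rare.

A basic case is that of two polynomials of degree $n-2$ and $n$ on $[-1,1]$. Here the design depends only on the ratio $b$ of the coefficients of $x^{n-1}$ and $x^n$. Dette, Melas and Shpilev (2012) proved a conjecture of Atkinson (2010) for $b=0$ and solved the problem for
\[
|b|\le b_n^*=n\tan^2\Bigl(\frac{\pi}{2n}\Bigr).
\]
This range shrinks at the rate $1/n$, and outside it they used numerical continuation. The same authors later found explicit designs for symmetric robust versions of the criterion and for certain Fourier models [Dette, Melas and Shpilev (2013, 2017)].

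The associated approximation problem is Zolotarev's first problem, which he solved by elliptic functions [see Achiezer (1956) or Carlson and Todd (1983)]. Polynomials of this kind also occur in designs for estimating individual coefficients [Sahm (1998), Dette, Melas and Pepelyshev (2004)]. Zolotarev's formula gives the extremal polynomial, whereas the design consists of its extremal points and a system of weights. Algebraic approaches to his problem were developed by Sodin and Yuditskii (1995), Malyshev (2003) and Schiefermayr (2007), and Rack and Vajda (2019, 2023) computed the resulting equations for low degrees. We know of no determination of their degree or Galois group for general $n$.

This paper completes the solution of the design problem. In Section 3 we obtain the optimal design in closed form for all $|b|\ge b_n^*$, by a concavity argument for canonical moments. In Section 4 we find its algebraic degree and Galois group as a function of $b$. It follows that for $n\ge5$ no interior support point is an elementary function of $b$ on any interval beyond $b_n^*$. Thus the critical ratio is the exact limit of elementary solutions. Section 5 treats models whose degrees differ by more than two.

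\section{The $T$-optimal design problem and canonical moments}

Consider uncorrelated observations $y=\eta(x)+\varepsilon$ with constant variance, where $x\in[-1,1]$. A design $\xi$ is a probability measure on $[-1,1]$ with finite support. Let the smaller model consist of all polynomials of degree less than $m$, and let the alternative be a polynomial $f$ of degree $n\ge m$, which we may take to be monic. A design is $T$-optimal if it maximizes
\[
T(\xi)=\min_{\deg p<m}\int(f-p)^2\,d\xi .
\]
Except in Section 5 our interest is in the case
\begin{equation}\label{model}
f(x)=x^n+bx^{n-1},\qquad m=n-1 .
\end{equation}
The reflection $x\mapsto-x$ changes the sign of $b$, so it suffices to treat $b\ge0$. For $0<b\le b_n^*$, Theorem 3.2 of Dette, Melas and Shpilev (2012) gives a unique optimal design, with support points
\begin{equation}\label{old}
-\Bigl(1+\frac bn\Bigr)\cos\frac{i\pi}{n}-\frac bn,\qquad i=1,\dots,n .
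\end{equation}

Let $\psi$ be the error of the best uniform approximation of $f$ on $[-1,1]$ by polynomials of degree less than $m$, and let $L=\max_{[-1,1]}|\psi|$. We write $T_n$ for the Chebyshev polynomial. Part (a) of the following lemma is due to Dette and Titoff (2009), and part (b) is classical.

\begin{lemma}\label{basic}
\textup{(a)} The maximum of $T$ is $L^2$. A design is $T$-optimal if and only if it is supported on $\{|\psi|=L\}$ and $\int\psi(x)x^j\,d\xi=0$ for $0\le j<m$. Such a design has at least $m+1$ support points.

\textup{(b)} If $|\psi|=L$ at $n-1$ points of $(-1,1)$, then $\psi(x)=LT_n((x-x_0)/\rho)$, where $\rho\ge1+|x_0|$ and $\rho\cos(\pi/n)<1-|x_0|$.
\end{lemma}

\begin{proof}
(a) We have $T(\xi)\le\int\psi^2d\xi\le L^2$, and the stated conditions describe equality. They hold for the design on $m+1$ alternation points $t_i$ of $\psi$ with weights proportional to $1/\prod_{j\ne i}|t_i-t_j|$. A design with at most $m$ points has $T(\xi)=0$.

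(b) The $n-1$ points are all the zeros of $\psi'$. Hence $n^2(\psi^2-L^2)$ is the product of $\psi'^2$ and a monic quadratic. This quadratic is nonpositive on $[-1,1]$, so it equals $(x-x_0)^2-\rho^2$ with $\rho\ge1+|x_0|$. This is Chebyshev's differential equation, which gives the form of $\psi$. The last inequality holds because the zeros of $\psi'$ lie in $(-1,1)$.
\end{proof}

We need some facts on canonical moments; see Dette and Studden (1997), Chapters 1--3. Let $\Xi_m$ be the set of designs with exactly $m+1$ support points, including $-1$ and $1$. Write their canonical moments as $p_j=(1+u_j)/2$. Then $u_{2m}=1$, and $\xi\mapsto(u_1,\dots,u_{2m-1})$ is a bijection from $\Xi_m$ onto $(-1,1)^{2m-1}$. The design is symmetric if and only if $u_j=0$ for all odd $j$. Put $u_0=-1$ and $u_{-1}=u_{2m+1}=0$. The monic orthogonal polynomials of $\xi$ satisfy $P_{j+1}=(x-\alpha_j)P_j-\beta_jP_{j-1}$, where $P_{-1}=0$, $P_0=1$ and
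\begin{equation}\label{jac}
\begin{aligned}
\alpha_j&=\tfrac12\{(1-u_{2j})u_{2j+1}-(1+u_{2j})u_{2j-1}\},&&0\le j\le m,\\
\beta_j&=\tfrac14(1-u_{2j-2})(1-u_{2j-1}^2)(1+u_{2j}),&&1\le j\le m.
\end{aligned}
\end{equation}
The support points $t_i$ are the zeros of $P_{m+1}$. Equivalently, they are the eigenvalues of the symmetric tridiagonal matrix with diagonal entries $\alpha_j$ and off-diagonal entries $\sqrt{\beta_j}$. The mean of $\xi$ is $u_1$, and
\begin{equation}\label{trace}
\sum_it_i=\sum_{j=0}^m\alpha_j=-\frac12\sum_{j=0}^{2m-1}u_ju_{j+1},\qquad
H(\xi):=\int P_m^2\,d\xi=\prod_{j=1}^m\beta_j=4^{1-m}\prod_{j=1}^{2m-1}(1-u_j^2).
\end{equation}
If $\lambda$ is the coefficient of $x^m$ in the remainder of $f$ modulo $P_{m+1}$, then $T(\xi)=\lambda^2H(\xi)$. In the case \eqref{model} this gives
\begin{equation}\label{crit}
T(\xi)=\Bigl(b+\sum_it_i\Bigr)^2H(\xi),\qquad\xi\in\Xi_{n-1}.
\end{equation}

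\section{Explicit $T$-optimal designs for $|b|\ge b_n^*$}

Let $\sn,\cn,\dn$ be the Jacobi elliptic functions with modulus $k\in[0,1)$ and quarter period $K$, and let $Z$ be Jacobi's zeta function [see Whittaker and Watson (1927), Chapter 22]. As usual, $k'=\sqrt{1-k^2}$, $\jcs=\cn/\sn$, $\jsc=\sn/\cn$ and $\jds=\dn/\sn$. With $\delta=K/n$ define
\begin{gather}
v_j=\frac{\jcs((j+1)\delta)}{\jcs\delta}\quad(0\le j\le2n-2),\qquad
\mu=\frac{\dn\delta}{\cn^2\delta},\qquad a=k'\jsc^2\delta,\label{def}\\
b_n(k)=n\jsc\delta\,\{\jsc\delta\,\dn\delta-Z(\delta)\}.\label{bk}
\end{gather}

\begin{theorem}\label{main}
Let $n\ge2$. The function $b_n$ is an increasing bijection from $[0,1)$ onto $[b_n^*,\infty)$. For $b=b_n(k)$, problem \eqref{model} has exactly one $T$-optimal design. It belongs to $\Xi_{n-1}$ and has the canonical moments
\[
p_j=\frac12\Bigl\{1+(-1)^{j+1}\,\frac{\jcs((j+1)K/n)}{\jcs(K/n)}\Bigr\},\qquad j=1,\dots,2n-2 .
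\]
Thus its support points $-1=t_1<\dots<t_n=1$ are the zeros of the polynomial $P_n$ defined by \eqref{jac} with $u_j=(-1)^{j+1}v_j$. For $b>b_n^*$ its weights are
\begin{equation}\label{weights}
\omega_i=\frac{e_i}{\mu}\cdot\frac{(t_i+\mu)^2-a^2}{n(t_i+\mu)-b},\qquad e_1=e_n=\tfrac12,\quad e_2=\dots=e_{n-1}=1 .
\end{equation}
Moreover, $\sum_it_i=\mu-b$, and the optimal value is $L^2=4^{2-n}\mu^2\prod_{j=1}^{2n-3}(1-v_j^2)$.
\end{theorem}

The proof rests on the following lemma. The recursion in it is the integrable map of McMillan (1971), whose solvability by elliptic functions is well known. Other orthogonal polynomials with elliptic reflection parameters were studied by Zhedanov (2009).

\begin{lemma}\label{concave}
Let $M\ge2$ and fix real numbers $v_0$ and $v_M$. For $v=(v_1,\dots,v_{M-1})\in(-1,1)^{M-1}$ put $S(v)=\frac12\sum_{j=0}^{M-1}v_jv_{j+1}$. Suppose that $\mu>\cos(\pi/M)$ and that $v^*\in(-1,1)^{M-1}$ solves
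\begin{equation}\label{mcm}
v_{j-1}+v_{j+1}=\frac{2\mu v_j}{1-v_j^2},\qquad j=1,\dots,M-1 .
\end{equation}
If $b=\mu-S(v^*)$, then $v^*$ is the unique maximizer of
\[
\Phi(v)=\{b+S(v)\}\prod_{j=1}^{M-1}(1-v_j^2)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $G(v)=S(v)+\frac\mu2\sum_{j=1}^{M-1}\log(1-v_j^2)$. The largest eigenvalue of the Hessian of $S$ is $\cos(\pi/M)$. The Hessian of the second term is diagonal with entries at most $-\mu$. Hence $G$ is strictly concave, and by \eqref{mcm} its gradient vanishes at $v^*$. The inequality $x\le e^{x-1}$ with $x=\{b+S(v)\}/\mu$ now yields
\[
\Phi(v)\le\mu e^{b/\mu-1}e^{G(v)/\mu}\le\mu e^{b/\mu-1}e^{G(v^*)/\mu}=\Phi(v^*),
\]
and the second inequality is strict unless $v=v^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $\jcs$ decreases strictly on $(0,2K)$, and $\jcs(2K-u)=-\jcs u$. Therefore $1=v_0>v_1>\dots>v_{2n-2}=-1$. For $\varphi=\jcs$, and also for $\varphi=\jds$, the addition theorems give
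\begin{equation}\label{add}
\varphi(u+\delta)+\varphi(u-\delta)=\frac{-2\varphi'(\delta)\varphi(u)}{\varphi^2(\delta)-\varphi^2(u)} .
\end{equation}
Since $\mu=-\jcs'\delta/\jcs^2\delta$, the numbers \eqref{def} solve \eqref{mcm} with $M=2n-2$. Moreover, $\mu\ge1/\cn\delta>1$. In the Appendix we verify the identities
\begin{equation}\label{ident}
\mu-S(v)=b_n(k),\qquad2\mu v_1=1-a^2 .
\end{equation}

The function $b_n$ is continuous, and $b_n(0)=b_n^*$. As $k\to1$ we have $\cn\delta\to0$, so $\mu\to\infty$, while $|S(v)|\le n-1$. Thus $b_n(k)\to\infty$, and it remains to show that $b_n$ is injective. By Lemma \ref{concave} the value $b_n(k)$ determines $v$, and hence $\mu$ and $a$ by \eqref{ident}. With $X=\jsc^2\delta$ we have
\begin{equation}\label{mua}
\mu^2=(1+X)(1+k'^2X),\qquad a^2=X\cdot k'^2X .
\end{equation}
So the sum and product of the numbers $X\ge k'^2X$ are determined, and therefore so is $k$.

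Now let $b=b_n(k)$. In the situation of Lemma \ref{basic}(b) we would have $x_0=-b/n$, hence $(1+b/n)\cos(\pi/n)<1-b/n$, which means $b<b_n^*$. Consequently $\psi$ has at most $n-2$ interior extremal points, and every optimal design belongs to $\Xi_{n-1}$. An optimal design also satisfies $\sum t_i\ge0$, since otherwise its reflection would be better by \eqref{crit}. After the substitution $u_j=(-1)^{j+1}v_j$, formulas \eqref{trace} and \eqref{crit} read $\sum t_i=S(v)$ and $T=4^{2-n}\Phi^2(v)$ on $\Xi_{n-1}$. An optimal design thus maximizes $|\Phi|$ and has $\Phi>0$, so it maximizes $\Phi$. Lemma \ref{concave} now gives all assertions except \eqref{weights}.

To find the weights write $P_n=(x^2-1)Q$. Since the $t_i$ are extremal points of $\psi$,
\begin{equation}\label{pell}
\psi^2-L^2=(x^2-1)Q^2R,\qquad\psi'=\{n(x+\mu)-b\}Q,
\end{equation}
where $R$ is a monic quadratic. The linear factor in the second equation follows from the coefficient of $x^{n-2}$ and $\sum t_i=\mu-b$. The orthogonality relations in Lemma \ref{basic}(a) say that $\omega_i\psi(t_i)$ is proportional to $1/P_n'(t_i)$. As $\psi^2(t_i)=L^2$, the weights are proportional to the residues of $\psi/P_n$, whose sum is $b+\sum t_i=\mu$. Hence
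\[
\frac{\psi(x)}{P_n(x)}=1+\mu\sum_{i=1}^n\frac{\omega_i}{x-t_i}=1+\frac\mu x+\frac{\mu v_1}{x^2}+O(x^{-3}),\qquad x\to\infty .
\]
Inserting this in $R=(x^2-1)(\psi^2-L^2)/P_n^2$ and using \eqref{ident}, we obtain $R=(x+\mu)^2-a^2$. Next differentiate the first equation in \eqref{pell} and divide by $2Q$:
\[
\{n(x+\mu)-b\}\psi=\{xQ+(x^2-1)Q'\}R+\tfrac12P_nR' .
\]
At $x=t_i$ the right-hand side equals $e_iP_n'(t_i)R(t_i)$. Thus $\mu\omega_i\{n(t_i+\mu)-b\}=e_iR(t_i)$. For $k>0$, \eqref{mua} gives $\mu>1+a$, so $R(t_i)>0$ and \eqref{weights} follows.
\end{proof}

By \eqref{ident}, $|v_j|\le v_1\le1/(2\mu)$ for $1\le j\le2n-3$. As $b\to\infty$ the design therefore tends to the one with $p_1=\dots=p_{2n-3}=1/2$ and $p_{2n-2}=1$. This is the $D_1$-optimal design for degree $n-1$, with support points $-\cos\{(i-1)\pi/(n-1)\}$ [Studden (1980)].

\begin{example}\label{ex}
We have $v_{2n-2-j}=-v_j$, and the relation $\jcs u\,\jcs(K-u)=k'$ gives $v_jv_{n-2-j}=a$. Hence \eqref{ident} becomes
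\[
3v_1^2+2bv_1-1=0\quad(n=3),\qquad 3v_1^4+2v_1^2+2bv_1-1=0,\quad v_2=v_1^2\quad(n=4).
\]
For $n=5$ put $w=v_2$, so that $a=v_3=v_1w$. Equation \eqref{mcm} with $j=1$ and \eqref{ident} give $(1+w)(1-v_1^2)=1-v_1^2w^2$. It follows that
\begin{equation}\label{five}
v_1=\frac w{\sqrt{D(w)}},\quad b=\frac{N(w)}{2\sqrt{D(w)}},\qquad D=w+w^2-w^3,\quad N=1-w-3w^2-3w^3 .
\end{equation}
For $b=1$ one finds $w\approx0.14017$, $\mu\approx1.41021$ and the design
\[
\begin{pmatrix}-1&-0.5432&0.1803&0.7731&1\\0.0559&0.1593&0.2578&0.3407&0.1863\end{pmatrix}.
\]
\end{example}

\section{Nonexistence of elementary formulas for $n\ge5$}

We now regard the quantities in Theorem \ref{main} as functions of $b\in(b_n^*,\infty)$. Let $F_n=\CC(b,v_1,\dots,v_{2n-3})$ be the field generated by $b$ and the canonical moments, or equivalently the ordinary moments, of the optimal design. Define
\[
d_n=\frac{n^2}4\prod_{p\mid n,\ p\text{ odd prime}}\Bigl(1-\frac1{p^2}\Bigr).
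\]
Some values are listed in Table \ref{tab}.

\begin{table}[h]
\centering
\caption{The algebraic degree $d_n$ of the optimal design for $b>b_n^*$}\label{tab}
\medskip
\begin{tabular}{ccccccccccc}
\hline
$n$&3&4&5&6&7&8&9&10&11&12\\
$d_n$&2&4&6&8&12&16&18&24&30&32\\
\hline
\end{tabular}
\end{table}

\begin{theorem}\label{galois}
For $n\ge3$ we have $F_n=\CC(b,\mu)$ and $[F_n:\CC(b)]=d_n$. The Galois group of the normal closure of $F_n$ over $\CC(b)$ is the symmetric group on $d_n$ letters.
\end{theorem}

The link between equations such as \eqref{pell} and points of finite order on elliptic curves is classical [see Bogatyrev (2012)]. It suggests viewing $b$ as a modular function. Let $\Lambda\subset\CC$ be a lattice with Weierstrass functions $\wp$ and $\zeta$. Choose $\delta$ such that $2n\delta$ is a primitive vector of $\Lambda$, and put $\varpi=n\delta$. Let $c(z)$ be the square root of $\wp(z)-\wp(\varpi)$ with residue $1$ at $0$. It is odd and meromorphic, with poles in $\Lambda$, zeros in $\varpi+\Lambda$ and periods $2\Lambda+2\varpi\ZZ$. Let $E(z)=\zeta(z)-l(z)$, where $l$ is the real-linear function which makes $E$ periodic with respect to $\Lambda$ [Hecke (1927)]. We extend the definitions of Section 3 by
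\[
v_j=\frac{c((j+1)\delta)}{c(\delta)},\qquad\mu=-\frac{c'(\delta)}{c^2(\delta)},\qquad b=\mu-S(v).
\]
These quantities do not change if $(\Lambda,\delta)$ is rescaled. For $\Lambda=2K\ZZ+2iK'\ZZ$ with $K'=K(k')$, and $\delta=K/n$, we have $c=\jcs$ and recover \eqref{def}. In the Appendix we show that
\begin{equation}\label{hecke}
b=\frac{nE(\varpi-\delta)}{c(\delta)},\qquad\mu=\frac{E(\delta)+E(\varpi-\delta)}{c(\delta)} .
\end{equation}

Take $\Lambda=\ZZ+\tau\ZZ$ and $\delta=1/(2n)$. Then $v_j$, $\mu$ and $b$ are holomorphic functions of $\tau$ in the upper half-plane. If $\gamma\in SL_2(\ZZ)$ has bottom row $(x,y)$, their values at $\gamma\tau$ are obtained by keeping $\Lambda$ and taking $\delta=(x\tau+y)/(2n)$. They are therefore invariant under
\[
\Gamma=\{\gamma:\ x\equiv0\ (\mathrm{mod}\ 4n),\ y\equiv\pm1\ (\mathrm{mod}\ 2n)\}.
\]
The cosets $\Gamma\gamma$ correspond to the primitive pairs $(x,y)$ modulo $4n$, up to multiplication by the four units $\pm1$, $\pm1+2n$. Their number is $4n^2\prod_{p\mid2n}(1-p^{-2})=12d_n$. Let $\mathcal X$ be the compact modular curve of $\Gamma$. Its cusps are the orbits of the cosets under $(x,y)\mapsto(x,x+y)$. The length $h$ of an orbit divides $4n$, and $q^{1/h}$ is a local parameter at the cusp, where $q=e^{2\pi i\tau}$. The distance $r\in[0,n]$ from $x$ to $2n\ZZ$ depends only on the cusp, and we call it the \emph{type} of the cusp.

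Let $\ell$ be a prime not dividing $2n$. We identify $\CC$ with an algebraic closure of $\mathbb Q_\ell$, with absolute value $|\cdot|_\ell$. A series is \emph{integral} if all its coefficients have absolute value at most $1$. A \emph{unit series} is an integral power series whose constant term has absolute value $1$. The following lemma is also proved in the Appendix.

\begin{lemma}\label{cusps}
Let $n\ge3$ and $\delta=(x\tau+y)/(2n)$. Put $A=E(\varpi-\delta)/(2\pi i)$ and $C=c(\delta)/(2\pi i)$, so that $b=nA/C$. Then $A$ and $C$ are integral power series in $s=q^{1/(4n)}$ with the following properties.

\textup{(a)} If $r$ is even, $C$ is a unit series.

\textup{(b)} If $r$ is odd, $s^{-r}C$ is a unit series. If in addition $r=n$, then $A$ is a unit series. If $r<n$, then $A$ has constant term $\pm r/(2n)$, and $\mu/b$ has constant term $1/r$.

\textup{(c)} If $r$ is odd, $n/2<r<n$ and $\kappa=2(n-r)$, there are roots of unity $\epsilon_1,\epsilon_2$ with
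\[
C=\epsilon_1s^r\{1+O(s^\kappa)\},\qquad\pm A=\frac r{2n}+\epsilon_2s^\kappa+O(s^{\kappa+1}).
\]
\end{lemma}

We use two standard theorems on the modular curves of congruence subgroups.

\emph{Good reduction} [Deligne and Rapoport (1973); Katz and Mazur (1985), Chapter 10]. Since $\ell$ does not divide the level $4n$, the curve $\mathcal X$ has a smooth projective model over the integers of a finite extension of $\mathbb Q_\ell$, with geometrically irreducible special fibre. The cusps have distinct reductions, and $q^{1/h}$ is a formal parameter along each cusp in this model. It identifies the points with the same reduction as the cusp with the open unit disc. Two consequences will be needed. A function with poles only at the cusps and with integral expansions has absolute value at most $1$ outside these discs. A function with zeros and poles only at the cusps has, after multiplication by a constant, a reduction with the same degree.

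\emph{The Manin--Drinfeld theorem} [Drinfeld (1973)]. Every divisor of degree zero supported at the cusps has a positive multiple which is the divisor of a function.

\begin{proof}[Proof of Theorem \ref{galois}]
\emph{Step 1: the degree.} By Lemma \ref{cusps}, $b$ is meromorphic on $\mathcal X$. Its poles are the cusps of odd type, and the order of each pole equals the order of vanishing of $C$. The function $c^2(1/(2n))$ is a modular form of weight two for $\Gamma$ without zeros in the upper half-plane. The product of its $12d_n$ transforms has level one and weight $24d_n$, so it vanishes to order $2d_n$ in $q$. Hence the orders of $C$ in $q$, summed over all cosets, add up to $d_n$. This sum is the number of poles of $b$ with multiplicity, and so $[\CC(\mathcal X):\CC(b)]=d_n$. The numerators $c((j+1)\delta)$ of the $v_j$ are bounded at all cusps. Therefore $F_n\subset\CC(\mathcal X)$, and every pole of $v_j$ is a pole of $b$.

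For $n=3$ the theorem now follows from Example \ref{ex}, since $\mu=b+v_1\notin\CC(b)$. Let $n\ge4$, and let $\mathcal G$ be the monodromy group of $b:\mathcal X\to\mathbb P^1$. It is the Galois group of the normal closure of $\CC(\mathcal X)$ over $\CC(b)$.

\emph{Step 2: the choice of $\ell$.} For $n=5$ let $\ell=3$. Otherwise choose a prime with $(n+1)/2<\ell<n$. This is possible by Bertrand's postulate, used for odd $n$ in the form that $(j,2j-2)$ contains a prime when $j\ge4$. An odd prime factor of $d_n$ divides $n$ or is at most $(n+1)/2$. Hence $\ell\nmid d_n$ if $n\ne5$. In all cases $\ell\nmid2n$, and $\kappa=2(n-\ell)$ satisfies $\kappa<2\ell$ and $\ell\nmid\kappa$.

The cosets of type $\ell$ are represented by the pairs $(\ell,y)$ with $y$ modulo $4n$. They form a single cusp, with $h=4n$. By Lemma \ref{cusps}(c), $b$ has there the integral expansion
\begin{equation}\label{special}
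b=s^{-\ell}\{g_0+g_\kappa s^\kappa+O(s^{\kappa+1})\},\qquad|g_0|_\ell=|\ell|_\ell,\quad|g_\kappa|_\ell=1 .
\end{equation}
At every other pole we have $\ell\nmid r$. There $b$ is a unit series divided by the $e$th power of the local parameter, where $e=hr/(4n)$ is prime to $\ell$. This has two consequences. First, the monodromy at $b=\infty$ has one cycle of length $\ell$, and all its other cycles have lengths prime to $\ell$. So one of its powers is an $\ell$-cycle. Second, the reduction $\bar b$ of $b$ has degree
\begin{equation}\label{drop}
\deg\bar b=d_n-\min(\ell,\kappa).
\end{equation}
This degree is positive because of the cusp of type $1$.

\emph{Step 3: $\mathcal G$ contains a transposition.} We determine the critical points of $b$ at which $b$ is finite and $|b|_\ell>1$. They lie in the discs around cusps of odd type. If $r\ne\ell$, the derivative of $b$ is a unit series divided by a power of the local parameter, and it has no zero in the disc. For $r=\ell$, \eqref{special} gives the integral series
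\[
s^{\ell+1}\frac{db}{ds}=-\ell g_0+(\kappa-\ell)g_\kappa s^\kappa+O(s^{\kappa+1}).
\]
By the Weierstrass preparation theorem it has exactly $\kappa$ zeros with $|s|_\ell<1$. Substitute $s=s_0z$, where $s_0^\kappa=\ell g_0/\{(\kappa-\ell)g_\kappa\}$, and divide by $\ell g_0$. The resulting series reduces to $z^\kappa-1$. By Hensel's lemma the zeros are simple and equal to $s_0z_1,\dots,s_0z_\kappa$, where the $z_j$ reduce to the distinct $\kappa$th roots of unity. The critical values are
\[
g_0s_0^{-\ell}z_j^{-\ell}(1+\theta_j),\qquad|\theta_j|_\ell<1 .
\]
They are distinct, because $\ell$ is prime to $\kappa$, and their absolute value is $|\ell|_\ell^{1-2\ell/\kappa}>1$. Over each of them there is therefore exactly one critical point, and it is simple. The corresponding local monodromy is a transposition.

\emph{Step 4: $\mathcal G$ is primitive.} Suppose that $\mathcal G$ has blocks of size $B$ with $1<B<d_n$. Then $b$ factors through a map $\mathcal X\to\mathcal Y$ of degree $B$. The $\ell$-cycle cannot move a block, since it would then move at least $\ell B$ letters. Hence its support lies in one block, and $B\ge\ell$. The monodromy at infinity preserves this block, so $b$ has a simple pole $y_0$ on $\mathcal Y$. As $b$ has degree at least two on $\mathcal Y$, it has another pole $y_1$.

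The pullback of the divisor $y_0-y_1$ to $\mathcal X$ is supported at the cusps. By the Manin--Drinfeld theorem a positive multiple of it is the divisor of a function. The norm $U\in\CC(\mathcal Y)$ of this function is nonconstant, and its zeros and poles on $\mathcal X$ are cusps. After scaling, its reduction $\bar U$ has the same degree as $U$ on $\mathcal X$.

Let $\mathbb K$ be a finite extension of $\mathbb Q_\ell$ over which all these objects are defined. Consider the tower $\mathbb K(U)\subset\mathbb K(\mathcal Y)\subset\mathbb K(\mathcal X)$ with the valuation given by the special fibre. In each of its two steps the residue degree is at most the field degree. The products of the two kinds of degrees are $\deg\bar U$ and $\deg U$, so equality holds in both steps. The residue field of $\mathbb K(\mathcal Y)$ thus has index $B$ in that of $\mathbb K(\mathcal X)$. It contains $\bar b$, and so $B$ divides $\deg\bar b$. Since $B\mid d_n$ and $B\ge\ell$, \eqref{drop} forces $B=\ell$ and $\ell\mid d_n$. This is a contradiction unless $n=5$.

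For $n=5$ we have $B=3$, so $b$ has degree two on $\mathcal Y$ and has a finite branch value $b_0$ there. All zeros of $b-b_0$ on $\mathcal X$ then have even order. The polynomials $N$ and $D$ in \eqref{five} are coprime, and $b=N(w)/(2y)$ has degree $6=d_5$ on the curve $y^2=D(w)$. This curve is therefore $\mathcal X$. The case $b_0=0$ is impossible, because $N$ has a root of odd multiplicity. If $b_0\ne0$, all roots of $N^2-4b_0^2D$ have even multiplicity. So this polynomial equals $N_1^2$, where $N_1$ is a cubic with the same leading coefficient as $N$. From $(N-N_1)(N+N_1)=4b_0^2D$ we see that $N-N_1$ is constant. Hence $N$ is a linear combination of $1$ and $D$, which contradicts \eqref{five}.

\emph{Step 5: conclusion.} A primitive group containing a transposition is the full symmetric group. Primitivity also means that there is no field strictly between $\CC(b)$ and $\CC(\mathcal X)$. By Lemma \ref{cusps}(b), $\mu/b$ takes different values at the poles of types $1$ and $3$. Thus $\mu\notin\CC(b)$, and $\CC(b,\mu)=F_n=\CC(\mathcal X)$.
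\end{proof}

Call a function of $b$ \emph{elementary} if it is built from $b$ and complex constants by finitely many arithmetic operations, exponentials and logarithms. This includes radicals, trigonometric functions and their inverses. An algebraic function which is elementary in this sense has a solvable Galois group over $\CC(b)$ [see Khovanskii (2014)].

\begin{theorem}\label{elem}
For $n\le4$ the support points and weights in Theorem \ref{main} can be expressed by radicals in $b$. For $n\ge5$ none of the functions $t_2,\dots,t_{n-1}$ and $L$ is elementary on any open subinterval of $(b_n^*,\infty)$.
\end{theorem}

\begin{proof}
The first assertion follows from Example \ref{ex} and \eqref{weights}, since $P_n/(x^2-1)$ has degree at most two. Let $n\ge5$. Then $d_n\ge6$, and $\mu$ is not elementary by Theorem \ref{galois}. If $\xi$ is optimal for $b$, then by \eqref{crit} the line $\tilde b\mapsto(\tilde b+\sum t_i)H^{1/2}(\xi)$ lies below $L(\tilde b)$ and touches it at $b$. Thus $\mu=L/L'$ wherever $L$ is differentiable, and $L$ is not elementary.

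Suppose that an interior point $t_i$ is elementary on some interval. As a root of $P_n\in F_n[x]$ it is algebraic, so it lies in a solvable Galois extension $\mathcal L$ of $\CC(b)$. The Galois group of $\mu$ over $\mathcal L$ still contains the alternating group, which is transitive. Hence $F_n$ and $\mathcal L$ are linearly disjoint. The minimal polynomial of $t_i$ over $\CC(b)$ therefore remains irreducible over $F_n$ and divides $P_n$. By Step 1 above the $v_j$ are integral over $\CC[b]$, so the coefficients of this minimal polynomial are polynomials in $b$. They are bounded for $b>b_n^*$, because the roots of $P_n$ lie in $[-1,1]$, and so they are constant. Since the roots of $P_n$ are simple and continuous in $b$, it follows that $t_i$ is constant on $[b_n^*,\infty)$.

Put $\lambda=(n-i)/(n-1)\in(0,1)$. By \eqref{old}, at $b=b_n^*$ the number $(1-t_i)/2$ equals $\sin^2(\lambda x)/\sin^2x$ with $x=(n-1)\pi/(2n)$. Its limit as $b\to\infty$ is the same expression with $x=\pi/2$. This expression increases strictly on $(0,\pi/2]$, which is a contradiction.
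\end{proof}

In particular, for $n\ge5$ the least deviation in Zolotarev's first problem cannot be expressed by radicals in the prescribed coefficient beyond the critical value.

\section{Concluding remarks and models with a larger difference in degree}

Theorem \ref{main} and the results of Dette, Melas and Shpilev (2012) together give all $T$-optimal designs for problem \eqref{model}. We close with two extensions. The first provides explicit designs for every difference in degree.

\begin{theorem}\label{sieve}
Let $n\ge2$, $\nu\ge1$ and $b\in\mathbb R$. Let the distribution of $X$ be $T$-optimal for \eqref{model}, and let $I$ be independent of $X$ and uniform on $\{1,\dots,\nu\}$. Then the distribution of
\[
Y=\cos\{(\arccos X+2\pi I)/\nu\}
\]
is $T$-optimal for the alternative $T_{n\nu}+2bT_{(n-1)\nu}$ whenever $(n-2)\nu<m\le(n-1)\nu$.
\end{theorem}

\begin{proof}
Let $\psi$ belong to problem \eqref{model}. The polynomial $\chi=2^{n-1}\psi\circ T_\nu$ differs from the alternative by a polynomial of degree at most $(n-2)\nu$. Hence $\max\chi^2$ is an upper bound for the criterion. Since $T_\nu(Y)=X$, the function $|\chi|$ is maximal on the support of $Y$. The conditional mean of $T_j(Y)$ given $X$ is $T_{j/\nu}(X)$ if $\nu\mid j$, and $0$ otherwise. By Lemma \ref{basic}(a), $\chi(Y)T_j(Y)$ therefore has mean zero for $j<(n-1)\nu$. So the upper bound is attained.
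\end{proof}

For $\nu=2$ this covers all even alternatives when the degrees differ by three or four. Odd alternatives are covered by the next result.

\begin{theorem}\label{odd}
Let $n\ge5$ be odd, let the alternative be $T_n+2bT_{n-2}$, and let the smaller model have degree $n-3$ or $n-4$. Put $b^\circ=(n/2)\tan^2(\pi/n)$.

\textup{(a)} If $-b^\circ<b\le0$, the design with masses $(2/n)\sin^2(i\pi/n)$ at the points $(1-2b/n)^{1/2}\cos(i\pi/n)$, $i=1,\dots,n-1$, is $T$-optimal.

\textup{(b)} Let $\varphi=\jcs$ and $\sigma=1$ if $b\le-b^\circ$, and let $\varphi=\jds$ and $\sigma=-1$ if $b>0$. Put
\[
\delta=\frac{2K}n,\qquad M=n-2,\qquad v_j=\frac{\varphi((j+1)\delta)}{\varphi(\delta)}\quad(0\le j\le M),\qquad\mu=-\frac{\varphi'(\delta)}{\varphi^2(\delta)} .
\]
There is a modulus $k\in[0,1)$ with $\mu-S(v)=|b|$. For this modulus the symmetric design in $\Xi_{n-2}$ with $u_{2j}=-\sigma^jv_j$ is $T$-optimal.
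\end{theorem}

\begin{proof}
Up to a factor and an odd polynomial of degree at most $n-4$, the alternative is $f=x^n+\frac14(2b-n)x^{n-2}$. Its best approximation of degree at most $n-3$ is odd, so it has degree at most $n-4$. By Lemma \ref{basic}(a) it suffices to treat the degree $n-3$, that is, $m=M$.

In case (a) put $\rho=(1-2b/n)^{1/2}$, so that $1\le\rho<1/\cos(\pi/n)$. By the alternation theorem $\psi$ is a multiple of $T_n(x/\rho)$. The orthogonality relations follow from the identity $\sum_{i=0}^n(-1)^ip(\cos(i\pi/n))=0$, in which the first and last terms are halved. It holds for $\deg p<n$, and we apply it to $p=(1-x^2)x^j$.

In case (b), Lemma \ref{basic}(b) with $x_0=0$ shows that $\psi$ has fewer than $n-1$ interior extremal points. Their number is even, so it is at most $n-3$. An optimal design is therefore supported on all extremal points and belongs to $\Xi_M$. Its weights are determined by the orthogonality relations, so it is symmetric. For any symmetric design in $\Xi_M$, \eqref{jac} gives
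\[
P_{n-1}=x^{n-1}-\Bigl(\sum_{j=1}^M\beta_j\Bigr)x^{n-3}+\cdots,\qquad\sum_{j=1}^M\beta_j=\frac n4-\frac V2,\qquad V=\frac12\sum_{j=0}^{M-1}u_{2j}u_{2j+2}.
\]
Hence $T(\xi)=\frac14(b-V)^2H(\xi)$. For the optimal design $b-V$ has the sign of $b$. Otherwise the same design would give a larger value at $b=0$, whereas $L$ is smallest at $b=0$, where $\psi=2^{1-n}T_n$. With $u_{2j}=-\sigma^jv_j$ we have $V=\sigma S(v)$, $v_0=1$ and $v_M=-\sigma$. The optimal design therefore maximizes the function $\Phi$ of Lemma \ref{concave}, with $|b|$ in place of $b$.

The numbers $v_j$ in the theorem have these boundary values, lie in $(-1,1)$ for $0<j<M$, and solve \eqref{mcm} by \eqref{add}. For $\varphi=\jcs$ we have $\mu\ge1/\cn\delta$. For $\varphi=\jds$, the concavity of the Jacobi amplitude on $[0,K]$ gives
\[
\mu=\frac{\cn\delta}{\dn^2\delta}=\frac{\sn(K-\delta)}{\dn\delta}\ge\frac{\cos(\pi/n)}{\dn\delta}.
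\]
In both cases $\mu>\cos(\pi/M)$, and $\mu-S(v)\to\infty$ as $k\to1$. At $k=0$ the sum $S(v)$ telescopes, because
\[
\cot u-\cot(u+\delta)=\frac{\sin\delta}{\sin u\,\sin(u+\delta)}=\tan\delta\,\{1+\cot u\,\cot(u+\delta)\}.
\]
This gives $\mu-S(v)=b^\circ$ for $\varphi=\jcs$ and $\mu-S(v)=0$ for $\varphi=\jds$. The required modulus exists by continuity, and Lemma \ref{concave} completes the proof.
\end{proof}

These results include the alternative $x^n$, which is the analogue of the problem of Atkinson (2010) for degrees differing by three or four. We have not obtained a closed form for an arbitrary alternative when the degrees differ by more than two. In general the extremal polynomial is then attached to a hyperelliptic curve of higher genus [Bogatyrev (2012)]. The optimal value in Theorem \ref{sieve} is a constant multiple of the one for \eqref{model}, so Theorem \ref{elem} already excludes a general elementary solution for every such difference.

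\appendix
\section{Appendix: Proofs of \eqref{ident}, \eqref{hecke} and Lemma \ref{cusps}}

We use the functions $c$ and $E$ of Section 4. The function $E$ is odd and $\Lambda$-periodic, so $E(\varpi)=0$ and $E(\varpi+\delta)=-E(\varpi-\delta)$. We claim that
\begin{equation}\label{prod}
c(z)c(z+\delta)=c(\delta)\{E(z)-E(z+\delta)-E(\varpi-\delta)\}.
\end{equation}
Indeed, both sides are elliptic functions for $\Lambda$. Their only poles are simple poles at $0$ and $-\delta$ with residues $c(\delta)$ and $-c(\delta)$, and both vanish at $\varpi$. The constant terms at $z=0$ give
\begin{equation}\label{logder}
-c'(\delta)/c(\delta)=E(\delta)+E(\varpi-\delta),
\end{equation}
which is the second formula in \eqref{hecke}. Summing \eqref{prod} over $z=\delta,2\delta,\dots,(2n-2)\delta$ yields
\[
S(v)=\{E(\delta)-(n-1)E(\varpi-\delta)\}/c(\delta),
\]
and the first formula in \eqref{hecke} follows.

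For the lattice $2K\ZZ+2iK'\ZZ$ and real $u$ we have $E(u)=Z(u)+\jcs u\,\dn u$. By \eqref{logder},
\[
E(K-\delta)=\frac{\dn\delta}{\sn\delta\,\cn\delta}-E(\delta)=\jsc\delta\,\dn\delta-Z(\delta).
\]
This proves the first identity in \eqref{ident} for $k>0$, and the case $k=0$ follows by continuity. The second identity follows from the duplication formula:
\[
2\mu v_1=\frac{\cn^2\delta-\sn^2\delta\,\dn^2\delta}{\cn^4\delta}=1-k'^2\jsc^4\delta .
\]

\begin{proof}[Proof of Lemma \ref{cusps}]
Let $z=\sigma_1\tau+\sigma_2$ with $0\le\sigma_1<1$ and $\sigma_2$ real. Put $w=e^{2\pi iz}$ and $g(w)=w/(1-w)^2=g(1/w)$. The Fourier expansions of $\zeta$ and $\wp$ give
\begin{align}
\frac{E(z)}{2\pi i}&=\sigma_1-\frac12-\sum_{j\ge0}\frac{q^jw}{1-q^jw}+\sum_{j\ge1}\frac{q^j/w}{1-q^j/w},\label{qE}\\
C^2&=\sum_{j\in\ZZ}\{g(q^jW)-g(q^j\Omega)\},\qquad W=e^{2\pi i\delta},\quad\Omega=e^{2\pi i\varpi}.\label{qC}
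\end{align}
Replacing $\delta$ by $\pm\delta$ plus a lattice vector changes $A$ and $C$ at most in sign and leaves $\mu/b$ unchanged. So we may assume that $W=\epsilon s^{2r}$, where $\epsilon=e^{\pm\pi iy/n}$. If $r=0$ or $r=n$, then $y$ is prime to $n$, and hence $\epsilon\ne\pm1$. Reducing $\varpi$ modulo $\Lambda$, we may take $\Omega=-1$ for even $r$ and $\Omega=\pm s^{2n}$ for odd $r$. If $w\ne1$ is a root of unity of order prime to $\ell$, then $|1-w|_\ell=1$. Therefore $A$ and $C^2$ are integral power series. Since $\ell$ is odd, a square root of a unit series is a unit series.

For even $r$ the constant term of $C^2$ is $1/4$ if $r>0$, and $(1+\epsilon)^2/\{4(1-\epsilon)^2\}$ if $r=0$. This proves (a).

For odd $r=n$ the leading term of $C^2$ is $\epsilon^{-1}(\epsilon\mp1)^2s^{2n}$. The point $\varpi-\delta$ has $\sigma_1=0$ and $w=\pm1/\epsilon$. So the constant term of $A$ is $-(1+w)/\{2(1-w)\}$, which has absolute value $1$.

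For odd $r<n$ put $\kappa=2(n-r)$. Then \eqref{qC} gives
\[
C^2=\epsilon s^{2r}\{1+O(s^{\min(2r,\kappa)})\}.
\]
The point $\varpi-\delta$ has $\sigma_1=(n-r)/(2n)$ and $w=\pm s^\kappa/\epsilon$, so \eqref{qE} gives $A=-r/(2n)-w+O(s^{\kappa+1})$. The constant term of $E(\delta)/(2\pi i)$ is $r/(2n)-1/2$. By \eqref{hecke}, that of $\mu/b$ is $1/r$. This proves (b), and (c) follows because $2r>\kappa$ when $r>n/2$.
\end{proof}

\section*{References}
\begingroup\small\parindent0pt\parskip3pt

Achiezer, N. I. (1956). \emph{Theory of Approximation}. Ungar, New York.

Atkinson, A. C. (2010). The non-uniqueness of some designs for discriminating between two polynomial models in one variable. In \emph{MODA 9, Advances in Model-Oriented Design and Analysis} 9--16.

Atkinson, A. C. and Fedorov, V. V. (1975). The design of experiments for discriminating between two rival models. \emph{Biometrika} \textbf{62} 57--70.

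Bogatyrev, A. (2012). \emph{Extremal Polynomials and Riemann Surfaces}. Springer.

Carlson, B. C. and Todd, J. (1983). Zolotarev's first problem---the best approximation by polynomials of degree $\le n-2$ to $x^n-n\sigma x^{n-1}$ in $[-1,1]$. \emph{Aequationes Math.} \textbf{26} 1--33.

Deligne, P. and Rapoport, M. (1973). Les sch\'emas de modules de courbes elliptiques. \emph{Lecture Notes in Math.} \textbf{349} 143--316. Springer.

Dette, H., Melas, V. B. and Pepelyshev, A. (2004). Optimal designs for estimating individual coefficients in polynomial regression---a functional approach. \emph{J. Statist. Plann. Inference} \textbf{118} 201--219.

Dette, H., Melas, V. B. and Shpilev, P. (2012). $T$-optimal designs for discrimination between two polynomial models. \emph{Ann. Statist.} \textbf{40} 188--205.

Dette, H., Melas, V. B. and Shpilev, P. (2013). Robust $T$-optimal discriminating designs. \emph{Ann. Statist.} \textbf{41} 1693--1715.

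Dette, H., Melas, V. B. and Shpilev, P. (2017). $T$-optimal discriminating designs for Fourier regression models. \emph{Comput. Statist. Data Anal.} \textbf{113} 196--206.

Dette, H. and Studden, W. J. (1997). \emph{The Theory of Canonical Moments with Applications in Statistics, Probability, and Analysis}. Wiley, New York.

Dette, H. and Titoff, S. (2009). Optimal discrimination designs. \emph{Ann. Statist.} \textbf{37} 2056--2082.

Drinfeld, V. G. (1973). Two theorems on modular curves. \emph{Funct. Anal. Appl.} \textbf{7} 155--156.

Hecke, E. (1927). Theorie der Eisensteinschen Reihen h\"oherer Stufe und ihre Anwendung auf Funktionentheorie und Arithmetik. \emph{Abh. Math. Sem. Univ. Hamburg} \textbf{5} 199--224.

Katz, N. M. and Mazur, B. (1985). \emph{Arithmetic Moduli of Elliptic Curves}. Princeton Univ. Press.

Khovanskii, A. (2014). \emph{Topological Galois Theory}. Springer.

Malyshev, V. A. (2003). Algebraic solution of Zolotarev's problem. \emph{St. Petersburg Math. J.} \textbf{14} 711--712.

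McMillan, E. M. (1971). A problem in the stability of periodic systems. In \emph{Topics in Modern Physics} 219--244. Colorado Associated Univ. Press.

Rack, H.-J. and Vajda, R. (2019). Explicit algebraic solution of Zolotarev's first problem for low-degree polynomials. \emph{J. Numer. Anal. Approx. Theory} \textbf{48} 175--201.

Rack, H.-J. and Vajda, R. (2023). Explicit algebraic solution of Zolotarev's first problem for low-degree polynomials, Part II. \emph{Dolomites Res. Notes Approx.} \textbf{16} 75--103.

Sahm, M. (1998). Optimal designs for estimating individual coefficients in polynomial regression. Ph.D. thesis, Ruhr-Universit\"at Bochum.

Schiefermayr, K. (2007). Inverse polynomial images which consists of two Jordan arcs---an algebraic solution. \emph{J. Approx. Theory} \textbf{148} 148--157.

Sodin, M. L. and Yuditskii, P. M. (1995). Algebraic solution of a problem of E. I. Zolotarev and N. I. Akhiezer on polynomials with smallest deviation from zero. \emph{J. Math. Sci.} \textbf{76} 2486--2492.

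Studden, W. J. (1980). $D_s$-optimal designs for polynomial regression using continued fractions. \emph{Ann. Statist.} \textbf{8} 1132--1141.

Whittaker, E. T. and Watson, G. N. (1927). \emph{A Course of Modern Analysis}, 4th ed. Cambridge Univ. Press.

Zhedanov, A. (2009). Elliptic polynomials orthogonal on the unit circle with a dense point spectrum. \emph{Ramanujan J.} \textbf{19} 351--384.

\endgroup
\end{document}
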